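\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cM{\mathcal{M}}
\def\cite{\citet}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Optimal Random-Order Contention Resolution for Matchings in General Graphs up to Load One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edges of a graph are independently active, and each vertex has on average at most $b$ active edges. A random-order contention resolution scheme sees the edges in random order and builds a matching online. It must select every edge with probability at least $c$ given that it is active. Complete graphs force $c\le 1/(1+b)$. For $b=1$, this bound is known to be attained on trees and in the limit of vanishing probabilities. We prove that, for every $b\le 1/2$, it is attained exactly on all simple graphs, with no restriction on short cycles or on the individual probabilities. The scheme is greedy, with acceptance probabilities calibrated to an explicit selection curve for each edge. We also show that the calibration can be done by simulation at a polynomial cost. The loads $1/2<b\le 1$ are not covered.

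\medskip
\noindent{\bf Keywords:} Contention resolution, Random order, Online matching, Calibration, Correlation inequality, Monte-Carlo algorithm.\\
{\bf AMS classification (2020):} 68W27, 60C05, 05C70, 90C27.
\end{abstract}

\section{Introduction}

Many online allocation problems are solved by first computing a fractional solution and then rounding it as the requests arrive. Contention resolution schemes perform this rounding. They were introduced by \cite{CVZ} and made online by \cite{FSZ}. For arrivals in random order, see \cite{AW} and \cite{LS}, the latter of whom find the best guarantee for a matroid. For matchings, the best guarantee is not known.

Let us state the problem. We consider a finite simple graph $G=(V,E)$ with weights $x_e\ge0$ such that
\begin{equation}\label{degree}
\sum_{e\ni v}x_e\le 1,\qquad v\in V,
\end{equation}
and a \emph{load} $b\in(0,1]$, which is the usual scaling parameter of \cite{CVZ}. Each edge $e$ is \emph{active} with probability $bx_e$, independently of the others. The edges arrive in a uniformly random order and reveal whether they are active. A \emph{random-order contention resolution scheme} (RCRS) knows $(G,x,b)$ and decides irrevocably at each arrival whether to select the edge. The selected edges must be active and form a matching. The scheme is \emph{$c$-selectable} if each $e$ is selected with probability at least $c\,bx_e$. We denote by $c^*(b)$ the supremum of the $c$ such that every $(G,x)$ admits a $c$-selectable RCRS at load $b$.

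The literature has focused on $b=1$. \cite{BGMS} obtained the constant $(1-e^{-2})/2\approx0.432$. It was raised to $0.45$ by \cite{PRSW} and to $0.474$ by \cite{MMG}, who also proved that $c^*(1)\le 1/2$. The value $1/2$ is attained on trees \citep{MM} and in the limit $\max_ex_e\to0$ \citep{MMN}. In both cases the two endpoints of an arriving edge are free independently of each other, exactly or asymptotically. At load $b$, independence leads to the value $1/(1+b)$, whereas the union bound of \cite[Section 1.1]{MM} gives $(1-e^{-2b})/(2b)$. In a general graph, a common neighbour makes the two endpoints negatively correlated. As far as we know, $c^*(b)$ has not been determined for any $b>0$.

Our main result is that
$$c^*(b)=\frac1{1+b},\qquad 0<b\le \frac12 .$$
For instance $c^*(1/2)=2/3$, to be compared with $1-e^{-1}\approx 0.632$ for the union bound. This falls short of the case $b=1$, which we leave open and where we do not improve the constant $0.474$.

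The difficulty is that there is no room for any loss, since parts of the graph with very small weights are asymptotically tight. We use the exact selection method of \cite{EFGT}, in the continuous time form of \cite{MM}: an active edge arriving at time $t$ is selected with a prescribed probability. In these works the probability is the same for all edges. Here each edge has its own selection curve, and all the curves have the same integral. An edge does not compete with itself, which gives it a surplus proportional to its weight. We use this surplus to select heavy edges later. A vertex $u$ is then free with an extra probability of order $\sum_{e\ni u}x_e^2$. We show that the correlations at $u$ are at most of the same order, and that the extra probability pays for them.

Section~\ref{sec_scheme} constructs the calibrated scheme for arbitrary selection curves. Section~\ref{sec_main} contains the main theorem, the correlation inequality and the choice of the curves. Section~\ref{sec_impl} deals with the computation of the scheme. Three auxiliary proofs are gathered in the appendices.

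\section{The calibrated greedy scheme}\label{sec_scheme}

\subsection{Assumptions and notations}

Unless otherwise stated, $0<b\le1/2$. For $t\ge 0$, we set
$$q(t)=\frac1{1+t},\qquad m(t)=1-q(t)=tq(t),$$
so that $m'=q^2$. We often omit the argument $t$, and we put $x_{uv}=0$ if $uv\notin E$.

The scheme draws $|E|$ independent uniform times in $[0,b]$, sorts them, and gives the $k$-th one to the $k$-th arriving edge. The edges then have independent uniform arrival times, and $e$ is active and arrives in $dt$ with probability $x_e\,dt$.

An \emph{attenuation} is a family $a=(a_e)_{e\in E}$ of measurable functions $a_e:[0,b]\to[0,x_e]$. An active edge $e$ arriving at time $t$ makes a \emph{bid} with probability $a_e(t)/x_e$, independently of everything else. It is selected if it bids while both its endpoints are free. The bid times $S_e$ are independent, with density $a_e$ on $[0,b]$, and $S_e=\infty$ if there is no bid. The finite ones are almost surely distinct. For distinct edges $f_1,\dots,f_k$, we have
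\begin{equation}\label{ordered}
\P(S_{f_1}<\dots<S_{f_k}\le t)\le\frac{t^k}{k!}\,x_{f_1}\cdots x_{f_k}.
\end{equation}

The same greedy rule can be run with the same bids on any subgraph $H$. We denote by $T^H_v\in[0,b]\cup\{\infty\}$ the time at which $v$ gets matched in this run, and we set $T_v=T^G_v$. For $e=uv$, let
$$p_e(t)=\P\big(T^{G-e}_u>t,\ T^{G-e}_v>t\big),\qquad \phi_e(t)=a_e(t)p_e(t),\qquad \Phi_e(t)=\int_0^t\phi_e(s)\,ds.$$
The runs on $G$ and $G-e$ agree before $S_e$. Hence $\Phi_e(t)$ is the probability that $e$ is selected by time $t$. By considering the event that no other edge at $u$ or $v$ has bid, we get
\begin{equation}\label{quarter}
p_e(t)\ge(1-t)^2\ge 1/4 .
\end{equation}

\subsection{Solving the calibration equation}

Given curves $c_e\ge0$, we would like to have $\phi_e=x_ec_e$. Since $p_e$ depends on $a$, this is a fixed point problem. We solve a truncated version of it by iterating a total variation estimate, as \cite{ALL} do for calibrated default intensities.

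\begin{prop}\label{prop_calib}
Let $c_e:[0,b]\to[0,\infty)$, $e\in E$, be measurable. There is an attenuation such that $\phi_e=x_e\min(c_e,p_e)$ almost everywhere, for every $e\in E$.
\end{prop}

\begin{proof}
Define $\Lambda(a)_e=x_e\min(1,c_e/p_e)$, where $p_e$ is computed from $a$. For two attenuations, let $\Delta_t(a,\tilde a)=\sum_f\int_0^t|a_f-\tilde a_f|$. Their bids can be coupled so as to coincide on $[0,t]$ outside an event of probability at most $\Delta_t(a,\tilde a)$. Thus $|p_e(t)-\tilde p_e(t)|\le\Delta_t(a,\tilde a)$. The map $p\mapsto\min(1,c/p)$ is $4$-Lipschitz on $[1/4,1]$, so \eqref{quarter} gives
$$\Delta_t(\Lambda(a),\Lambda(\tilde a))\le4|E|\int_0^t\Delta_s(a,\tilde a)\,ds.$$
The $k$-th iterate of $\Lambda$ is therefore Lipschitz with constant $(4|E|b)^k/k!$ for the complete metric $\Delta_b$. It is a contraction for large $k$, and $\Lambda$ has a fixed point.
\end{proof}

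\section{The optimal selectability on general graphs}\label{sec_main}

\subsection{Main results}

\begin{thm}\label{thm_main}
Let $0<b\le1/2$. For every finite simple graph and all weights satisfying \eqref{degree}, there is an RCRS that selects each edge $e$ with probability exactly $bx_e/(1+b)$. Moreover, $c^*(b)=1/(1+b)$.
\end{thm}

The theorem rests on the next two propositions.

\begin{prop}\label{prop_curves}
There are bounded, piecewise continuous functions $c_e:[0,b]\to[0,\infty)$ with $\int_0^bc_e=m(b)$ and with the following property. If an attenuation satisfies $\phi_f\le x_fc_f$ almost everywhere for all $f\in E$, then $p_e\ge c_e$ almost everywhere for all $e\in E$.
\end{prop}

\begin{prop}\label{prop_upper}
For every $b\in(0,1]$, we have $c^*(b)\le1/(1+b)$.
\end{prop}

For $b=1$, Proposition~\ref{prop_upper} is due to \cite{MMG}. A short proof for any load is given in Appendix~\ref{app_upper}.

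\begin{proof}[Proof of Theorem~\ref{thm_main}]
We apply Proposition~\ref{prop_calib} to the curves of Proposition~\ref{prop_curves}. The resulting attenuation satisfies $\phi_f\le x_fc_f$ for all $f$, and hence $p_e\ge c_e$ for all $e$. It follows that $\phi_e=x_ec_e$ and $\Phi_e(b)=x_em(b)=bx_e/(1+b)$. Optimality is Proposition~\ref{prop_upper}.
\end{proof}

We prove Proposition~\ref{prop_curves} in three steps.
\begin{itemize}
\item In Section~\ref{sec_corr}, we bound $p_e$ from below using only upper bounds on the $\phi_f$. The correlations appear through sums over walks.
\item In Section~\ref{sec_curves}, we define the curves from these sums.
\item In Section~\ref{sec_feas}, we check that the lower bound is at least $c_e$.
\end{itemize}

\subsection{A correlation inequality}\label{sec_corr}

Fix $e=uv$. The weight of a walk is the product of the weights of its edges. For $w,w'\in V$, let $W_k^e(w,w')$ be the total weight of the walks of length $k$ from $w$ to $w'$ in $G-e$ whose inner vertices are all different from $u$ and $v$. We write $W_k(e)=W^e_k(u,v)$. Since $G$ is simple, $W_1(e)=0$.

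Set $\mu=1.1\,m(t)$ and define nonnegative coefficients $r_i$, $o_j$ and $\beta_k$, which depend on $t$, by
\begin{align*}
R(z)&=\sum_{i\ge0}r_iz^i=\mu(1+z)+\sum_{l\ge1}\frac{t^{2l+1}}{(2l+1)!}\,z^l(1+z)^{l+1},\\
O(z)&=\sum_{j\ge1}o_jz^j=\mu z+\sum_{l\ge1}\frac{(tz)^{2l+1}}{(2l+1)!},\qquad\quad R(z)O(z)=\sum_{k\ge1}\beta_k(t)z^k .
\end{align*}
Finally, let
$$\ell_e(t)=\sum_{k\ge2}\beta_k(t)W_k(e),\qquad \kappa(t)=\sum_{k\ge2}\beta_k(t).$$

\begin{prop}\label{prop_corr}
Let $t\in[0,b]$ and assume that $\Phi_f(t)\le\mu x_f$ for all $f\in E$. Let $e=uv$ and, for $w\in\{u,v\}$, set
$$m_w=\sum_{f\ni w,\,f\ne e}\Phi_f(t),\qquad I_w=\sum_{f\ni w,\,f\ne e}\int_0^t\frac{x_es}{1-x_es}\,\phi_f(s)\,ds.$$
Then
$$p_e(t)\ge(1-m_u)(1-m_v)-I_u-I_v-\ell_e(t).$$
\end{prop}

For $w\in\{u,v\}$, let $\cM_w$ be the event that $w$ is matched by time $t$ through an edge other than $e$, so that $\P(\cM_w)=m_w$. As in \cite{EFGT}, the point is to bound $\P(\cM_u\cap\cM_v)$ from below. We do so with two lemmas, stated under the assumption of the proposition. The first one explores the bids backwards in time, a classical device for greedy algorithms (see \cite{NO}). The second one is an alternating path argument of the kind used by \cite{MM} for vertex arrivals.

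On $\cM_u$, let $C$ be the smallest set of vertices that contains $u$ and satisfies
$$w\in C\ \text{ and }\ S_{ww'}\le T_w\quad\Longrightarrow\quad w'\in C.$$
If $S_{ww'}\le T_w<\infty$, then either $ww'$ is selected and $T_{w'}=T_w$, or the bid is rejected and $T_{w'}<S_{ww'}<T_w$. In particular, all the vertices of $C$ are matched by time $t$.

\begin{lemma}\label{lem_cone}
For every $D\subset V$, the event $\cM_u\cap\{C=D\}$ depends only on the bids of the edges that meet $D$. On this event, $T_w=T_w^{G-D}$ for all $w\notin D$. Moreover, for $w\notin\{u,v\}$,
\begin{equation}\label{cone}
\P(\cM_u,\ w\in C,\ v\notin C)\le\sum_{i\ge1}r_iW^e_i(u,w).
\end{equation}
\end{lemma}

\begin{proof}
Call $ww'$ a crossing edge if $w\in D$ and $w'\notin D$. If $S_{ww'}>T_w$ for all crossing edges, none of them is selected. The same is true if $S_{ww'}>T_w^{G[D]}$ for all crossing edges, because the runs on $G$ and $G[D]$ agree on $D$ until a first crossing edge is selected. In both cases, the run on $G$ is the union of the runs on $G[D]$ and $G-D$. Hence $\cM_u\cap\{C=D\}$ holds if and only if the same event holds for the run on $G[D]$ and $S_{ww'}>T_w^{G[D]}$ for all crossing edges. This proves the first two claims.

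Assume now that $\cM_u$ holds, $w\in C$ and $v\notin C$. The vertex $w$ may be the partner of $u$, which has probability at most $\Phi_{uw}(t)\le\mu W_1^e(u,w)$. Otherwise there are $l\ge1$, selected edges $f_0\ni u,\ f_1,\dots,f_l\ni w$ and rejected edges $g_1,\dots,g_l$, all inside $C$, such that $g_i$ joins a vertex of $f_{i-1}$ to a vertex of $f_i$ and
$$t\ge S_{f_0}>S_{g_1}>S_{f_1}>\dots>S_{g_l}>S_{f_l}.$$
By \eqref{ordered}, given edges have such bids with probability at most $t^{2l+1}/(2l+1)!$ times the product of their weights. These edges contain a walk from $u$ to $w$ that uses every $g_i$. Its inner vertices differ from $u$, because the $f_i$ are disjoint, and from $v$. Each $f_i$ either belongs to the walk or hangs from one of its vertices. In the latter case, summing over $f_i$ gives a factor at most one by \eqref{degree}. There are $\binom{l+1}{i}$ ways to choose $i$ of the selected edges to lie on the walk. The contribution of a given $l$ is thus at most
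$$\frac{t^{2l+1}}{(2l+1)!}\sum_{i=0}^{l+1}\binom{l+1}{i}W^e_{l+i}(u,w),$$
and \eqref{cone} follows from the definition of $R$.
\end{proof}

\begin{lemma}\label{lem_del}
If $u\in D$ and $v\notin D$, then
$$\P(T_v^{G-D}\le t)\ge m_v-\sum_{w\in D}\sum_{j\ge1}o_jW_j^e(w,v).$$
\end{lemma}

\begin{proof}
Assume that $\cM_v$ holds and that $T_v^{G-D}>t$. Let $v_0=v$, and let $v_1\ne u$ be its partner in $G$. If $v_1\in D$, we stop. Otherwise, the bid of $v_0v_1$ is rejected in $G-D$ while $v_0$ is free there, so $v_1$ was matched earlier in $G-D$ to some $v_2$. The bid of $v_1v_2$ is rejected in $G$ while $v_1$ is free there, so $v_2$ was matched earlier in $G$ to some $v_3$. At that time, $v_2$ was free in $G-D$, and we can repeat the argument from $v_2v_3$.

The bid times decrease strictly, so the procedure stops at some $w=v_{2l+1}\in D$. The vertices $v_1,\dots,v_{2l}$ are matched by time $t$ in $G-D$, hence they differ from $u$ and $v$. For a given $w$, the case $l=0$ requires $w\neq u$ and has probability at most $\Phi_{wv}(t)\le\mu W_1^e(w,v)$. By \eqref{ordered}, each case $l\ge1$ has probability at most $o_{2l+1}W^e_{2l+1}(w,v)$.
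\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_corr}]
If $\cM_u$ holds and $v\in C$, then $\cM_v$ holds. If $v\notin D$, Lemma~\ref{lem_cone} gives
$$\P(\cM_u,\ C=D,\ \cM_v)=\P(\cM_u,\ C=D)\,\P(T_v^{G-D}\le t).$$
We sum over $D$ and use Lemma~\ref{lem_del} to get
$$\P(\cM_u\cap\cM_v)\ge m_um_v-\sum_{w\ne v}\P(\cM_u,\ w\in C,\ v\notin C)\sum_{j\ge1}o_jW_j^e(w,v).$$
For $w=u$, the probability in the sum is at most $m_u\le\mu=r_0$. For the other $w$, we use \eqref{cone} and the identity $\sum_{w\notin\{u,v\}}W^e_i(u,w)W^e_j(w,v)=W_{i+j}(e)$ for $i,j\ge1$. Since $W_1(e)=0$, we obtain
\begin{equation}\label{both}
\P(\cM_u\cap\cM_v)\ge m_um_v-\ell_e(t).
\end{equation}

On $\cM_u$, the edge $e$ is never selected, so the runs on $G$ and $G-e$ agree. Inclusion-exclusion then yields
\begin{equation}\label{inclexcl}
p_e(t)\ge1-\P(T_u^{G-e}\le t)-\P(T_v^{G-e}\le t)+\P(\cM_u\cap\cM_v).
\end{equation}
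The two runs also agree up to time $s$ on the event $\{S_e>s\}$. This event is independent of the other bids and has probability at least $1-x_es$. The selection density of $f\ne e$ in $G-e$ is therefore at most $\phi_f(s)/(1-x_es)$, so that $\P(T_w^{G-e}\le t)\le m_w+I_w$ for $w\in\{u,v\}$. Together with \eqref{both} and \eqref{inclexcl}, this gives the claim.
\end{proof}

\subsection{The selection curves}\label{sec_curves}

For $e\ni u$, we set
$$\theta_e=\min(x_e,0.54),\qquad \sigma_u^e=\sum_{f\ni u,\,f\ne e}x_f\theta_f\le0.54 .$$
These quantities control the walk sums.

\begin{lemma}\label{lem_walk}
For $e=uv$ and $k\ge2$,
$$W_k(e)\le\frac{\sigma_u^e+\sigma_v^e}2\qquad\text{and}\qquad\sum_{f\ni u,\,f\ne e}x_fW_k(f)\le\sigma_u^e+\frac12x_e^2(1-x_e).$$
\end{lemma}

The proof is in Appendix~\ref{app_walk}. Note that the second bound involves only the weights at $u$. This is why a vertex with light edges is not harmed by heavy edges at its neighbours.

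Next, we introduce
\begin{align*}
J(t)&=\int_0^ts\,q(s)^2\,ds=\ln(1+t)-m,\\
g(t)&=2qm-2J-0.1\,t,\\
h(t)&=1.9\,t-2.41\,t^2-0.77\,t^3-1.76\,t^4 .
\end{align*}
We will see that $x_eg$ is a lower bound for the surplus of the edge $e$. The following lemma contains all the numerical estimates and does not involve the graph. It is proved in Appendix~\ref{app_U}.

\begin{lemma}\label{lem_U}
On $[0,1/2]$, we have $h\ge0$, $\kappa\le q^2$ and $\kappa+q^2h\le g$. Moreover, for every $b\in(0,1/2]$ there is a continuous, piecewise $C^1$ function $U:[0,b]\to[0,0.092]$ such that $U(t)/t$ is nonincreasing and
$$U(0)=U(b)=0,\qquad -h\le U'\le1.8,\qquad \int_0^b2q^3U=\int_0^b\kappa .$$
\end{lemma}

For $k\ge2$, let $\omega_k=\int_0^b\beta_k\big/\int_0^b\kappa$, so that $\sum_{k\ge2}\omega_k=1$. We define
$$B_k(t)=\int_0^t\big(2\omega_kq^3U-\beta_k\big),\qquad B=\sum_{k\ge2}B_k,\qquad\Gamma=q^2U+B,$$
and then
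\begin{equation}\label{Psi}
\Psi_e=m-\theta_e\Gamma+\sum_{k\ge2}W_k(e)B_k,\qquad c_e=\Psi_e'.
\end{equation}
The first term of $\Psi_e$ is the cumulative curve used on trees. The second one postpones heavy edges. The third one advances the edges whose endpoints may be negatively correlated. Since $\Gamma'=q^2U'-\kappa$, we have
\begin{equation}\label{ce}
c_e=q^2+\theta_e(\kappa-q^2U')+2L_eq^3U-\ell_e,\qquad L_e=\sum_{k\ge2}\omega_kW_k(e)\le\frac{\sigma_u^e+\sigma_v^e}2 .
\end{equation}

\begin{lemma}\label{lem_basic}
On $[0,b]$, we have $B_k\ge0$, $B\le1.8\,m^2$, $0\le\Gamma\le0.092$, $\Psi_e\le1.1\,m$ and $c_e\ge0$. Besides, $\Psi_e(0)=0$ and $\Psi_e(b)=m(b)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem_U} shows that $B_k$ and $\Gamma$ vanish at $0$ and $b$, which gives the last claim. Each $\beta_k$ is a sum of products of two factors, and each factor is $1.1\,tq$ or a nonnegative multiple of some $t^{2l+1}$. Hence $\beta_k/(tq^3)$ is nondecreasing, and $B_k'/(tq^3)$ is nonincreasing. So $B_k$ first increases and then decreases, and $B_k\ge0$.

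Next, $B(t)\le\int_0^t2q^3U$. With $U(s)\le1.8\,s$, this gives $B\le1.8\,m^2$. With $U\le0.092$, it gives $B\le0.092(1-q^2)\le0.184\,m$, and also $\Gamma\le0.092$. Since $W_k(e)\le0.54$, we get $\Psi_e\le m+0.54B\le1.1\,m$.

Finally, $\ell_e\le0.54\,\kappa$ and $1-\theta_eU'\ge1.8(0.54-\theta_e)$. Then \eqref{ce} yields $c_e\ge(0.54-\theta_e)(1.8q^2-\kappa)\ge0$.
\end{proof}

\subsection{Feasibility of the curves}\label{sec_feas}

We now complete the proof of Proposition~\ref{prop_curves}. Assume that $\phi_f\le x_fc_f$ for all $f$. By Lemma~\ref{lem_basic}, $\Phi_f\le x_f\Psi_f\le1.1\,mx_f$, so Proposition~\ref{prop_corr} applies at all times. Fix $e=uv$ and $t\in[0,b]$, and write $x=x_e$. Let $d_u=\sum_{f\ni u,f\ne e}x_f\le1-x$, and define $y_u$ by
$$\sum_{f\ni u,\,f\ne e}x_f\Psi_f=d_um-y_u,\qquad\text{that is,}\qquad y_u=\sigma_u^e\Gamma-\sum_{k\ge2}B_k\sum_{f\ni u,\,f\ne e}x_fW_k(f).$$
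Lemmas~\ref{lem_walk} and~\ref{lem_basic}, together with $\sigma_u^e\le0.54\,d_u$, give
\begin{equation}\label{ybounds}
\sigma_u^eq^2U-\delta\le y_u\le0.05\,d_u,\qquad\text{where }\delta=0.9\,x^2(1-x)m^2 .
\end{equation}
The same bounds hold at $v$.

\medskip\noindent{\bf Bound for the product.} By \eqref{ybounds}, we have $1-m_u\ge q+(xm-\delta)+\sigma_u^eq^2U$. Moreover, $xm-\delta\ge xm(1-0.225\,m)\ge0$. Multiplying the bounds at $u$ and $v$, we get
\begin{equation}\label{prodbound}
(1-m_u)(1-m_v)\ge q^2+2xqm-2q\delta+x^2m^2(1-0.45\,m)+(\sigma_u^e+\sigma_v^e)q^3U .
\end{equation}

\medskip\noindent{\bf Bound for $I_u$.} An integration by parts and \eqref{ybounds} give
\begin{align*}
I_u&\le\frac{x}{1-xt}\int_0^ts\,(d_um-y_u)'(s)\,ds=\frac x{1-xt}\Big(d_uJ-ty_u(t)+\int_0^ty_u\Big)\\
&\le\frac{x(1-x)}{1-xt}\,(J+0.05\,t)+\frac{xt}{1-xt}\,\delta .
\end{align*}
We have $\frac{1-x}{1-xt}\le1-x(1-t)$ and $J=-\ln(1-m)-m\ge m^2/2$. Therefore,
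\begin{equation}\label{Ibound}
I_u+I_v\le x(2J+0.1\,t)-x^2m^2(1-t)+\frac{2xt}{1-xt}\,\delta .
\end{equation}

\medskip\noindent{\bf Comparison with $c_e$.} Since $t\le q$ on $[0,1/2]$,
$$2q\delta+\frac{2xt}{1-xt}\,\delta\le1.8\,x^2m^2\big((1-x)q+xt\big)\le1.8\,x^2m^2q .$$
We insert \eqref{prodbound} and \eqref{Ibound} in Proposition~\ref{prop_corr} and use $q=1-m$. This gives
$$p_e(t)\ge q^2+xg+(\sigma_u^e+\sigma_v^e)q^3U-\ell_e+x^2m^2\,(0.2-t+1.35\,m).$$
The last term is nonnegative because $m\ge2t/3$. By Lemma~\ref{lem_U}, $g\ge0$ and $\kappa-q^2U'\le\kappa+q^2h\le g$, so that $xg\ge\theta_e(\kappa-q^2U')$. In view of \eqref{ce}, we obtain $p_e(t)\ge c_e(t)$ wherever $U$ is differentiable. Proposition~\ref{prop_curves}, and with it Theorem~\ref{thm_main}, is proved.

\section{Practical implementation}\label{sec_impl}

The exact computation of $p_e$ involves exponentially many states. As is usual for exact selection (see \cite{EFGT} and \cite{MM}), we replace it by simulation. Proposition~\ref{prop_curves} only asks for upper bounds on the $\phi_f$, so the errors do not accumulate if we overestimate $p_e$.

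Fix $\varepsilon\in(0,1)$ and set $\eta=\varepsilon/32$, $K=\lceil b/\eta\rceil$, $t_k=kb/K$ and $N=\lceil(2\eta^2)^{-1}\ln(4K|E|/\varepsilon)\rceil$. Before any edge arrives, we perform the following steps for $k=0,\dots,K-1$.
\begin{itemize}
\item With the attenuation already defined on $[0,t_k)$, draw $N$ new independent samples of the bids on $[0,t_k)$.
\item For each $e=uv$, let $\hat p_e$ be $\eta$ plus the proportion of samples in which $u$ and $v$ are free at time $t_k$ in $G-e$.
\item Set $a_e(t)=x_e\min(1,c_e(t)/\hat p_e)$ for $t\in[t_k,t_{k+1})$.
\end{itemize}

\begin{prop}
The resulting RCRS is $\frac{1-\varepsilon}{1+b}$-selectable.
\end{prop}

\begin{proof}
By Hoeffding's inequality, all the $K|E|$ proportions are within $\eta$ of the corresponding $p_e(t_k)$ with probability at least $1-\varepsilon/2$. We fix samples for which this holds. The function $p_e$ is nonincreasing, and it is $2$-Lipschitz by \eqref{degree}. Hence $p_e(t)\le\hat p_e\le p_e(t)+4\eta$ on $[t_k,t_{k+1})$. The first inequality gives $\phi_e\le x_ec_e$ for all $e$, and Proposition~\ref{prop_curves} then gives $c_e\le p_e\le\hat p_e$. With \eqref{quarter}, we get
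$$\phi_e=x_ec_e\,p_e/\hat p_e\ge(1-16\eta)x_ec_e=(1-\varepsilon/2)x_ec_e .$$
It remains to integrate over $[0,b]$ and to average over the samples.
\end{proof}

\paragraph{Computational complexity.} Each sample requires $|E|$ greedy runs. If an evaluation of $c_e$ counts as one operation, the total cost is $O(KN|E|^2)=O(\varepsilon^{-3}|E|^2\ln(2|E|/\varepsilon))$. The curves \eqref{ce} are explicit: the numbers $W_k(e)$ are obtained from matrix powers, and the coefficients $\beta_k$ decay faster than any geometric sequence.

\section{Conclusion}

For loads $b\le1/2$, the best selectability of a random-order contention resolution scheme for matchings in simple graphs is $1/(1+b)$. In this range, short cycles and heavy edges never make the problem harder than it is on a large complete graph. The optimal scheme is a calibrated greedy rule, and it can be approximated by simulation. Whether $c^*(b)=1/(1+b)$ holds up to $b=1$ remains open. Our estimates cannot reach that case, because the bound $\kappa$ on the correlations exceeds the surplus $g$ well before $t=1$. Going further along these lines would require a sharper form of Proposition~\ref{prop_corr}.

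\appendix

\section{Proof of Lemma~\ref{lem_walk}}\label{app_walk}

We first take $k=2$. For a common neighbour $w$ of $u$ and $v$, let $\alpha\ge\alpha'$ be the two weights $x_{uw}$ and $x_{vw}$, so that $\alpha+\alpha'\le1$. It suffices to check that
$$2\alpha\alpha'\le\alpha\min(\alpha,0.54)+\alpha'^2 .$$
This is clear if $\alpha\le0.54$. Otherwise, $\alpha'\le1-\alpha<\alpha$ and
$$2\alpha\alpha'-\alpha'^2\le(1-\alpha)(3\alpha-1)\le(4-2\sqrt3)\,\alpha\le0.54\,\alpha .$$

Let now $k\ge3$, and let $Q$ be the $(k-2)$-th power of the weight matrix of $G-u-v$. It is symmetric, and by \eqref{degree} the sum of its row $w$ is at most $1-x_{uw}-x_{vw}$. Thus,
$$W_k(e)=\sum_{w,w'}x_{uw}Q(w,w')x_{w'v}\le\frac12\sum_{w\ne v}x_{uw}^2(1-x_{uw})+\frac12\sum_{w'\ne u}x_{vw'}^2(1-x_{vw'}).$$
Since $x_f^2(1-x_f)\le x_f\theta_f$, the first inequality is proved.

For the second one, let $k\ge2$ and let $Q$ be the $(k-1)$-th power of the weight matrix of $G-u$. The sum of its row $w$ is at most $1-x_{uw}$. Hence,
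\begin{align*}
\sum_{w'\ne v}x_{uw'}W_k(uw')&\le\sum_{w'\ne v}\sum_wx_{uw}Q(w,w')x_{uw'}\\
&\le\frac12\sum_wx_{uw}^2(1-x_{uw})+\frac12\sum_{w'\ne v}x_{uw'}^2(1-x_{uw'})\le\sigma_u^e+\frac12x_e^2(1-x_e).
\end{align*}

\section{Proof of Lemma~\ref{lem_U}}\label{app_U}

{\bf Step 1: polynomial bounds.} Let $t\in[0,1/2]$. We have $R(1)=2\mu+r$ and $O(1)=\mu+o$, where
$$r=\sqrt2\sinh(\sqrt2\,t)-2t\le0.684\,t^3,\qquad o=\sinh t-t\le0.169\,t^3 .$$
These two bounds need only be checked at $t=1/2$, since $r/t^3$ and $o/t^3$ are increasing. As $\beta_1=\mu^2$, we get $\kappa=\mu^2+\mu(r+2o)+ro$ and
\begin{equation}\label{kappabound}
\kappa/q^2\le1.21\,t^2+1.125\,t^4(1+t)+0.116\,t^6(1+t)^2\le1.21\,t^2+1.76\,t^4\le1 .
\end{equation}
The function $(1+t)^2J$ and its first derivative vanish at $0$, its second derivative at $0$ is $1$, and its third derivative is $2/(1+t)\le2$. So $(1+t)^2J\le t^2/2+t^3/3$, and
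$$g/q^2=2t-2(1+t)^2J-0.1\,t(1+t)^2\ge1.9\,t-1.2\,t^2-0.77\,t^3 .$$
With \eqref{kappabound}, this gives $\kappa+q^2h\le g$. The function $h(t)/t$ is decreasing and $h(1/2)=0.14125$, so $h\ge0$.

\medskip\noindent{\bf Step 2: an integral.} Let $H(t)=\int_0^th$ and
\begin{align*}
F(b)&=\int_0^b\Big((1-q^2)h-q^2(1.21\,t^2+1.76\,t^4)\Big)dt\\
&=H(b)-1.99\ln(1+b)+2.33\,m(b)-0.34\,b+0.385\,b^2 .
\end{align*}
We have $F'(t)=t^2q^2P(t)$, where
$$P(t)=2.59-2.92\,t-5.71\,t^2-4.29\,t^3-1.76\,t^4$$
is decreasing and $P(1/3)>0.8$. Hence $F'(t)\ge0.45\,t^2$ on $[0,1/3]$. Moreover, the minimum of $F$ over $[1/3,1/2]$ is attained at an endpoint, where $F(1/3)=0.01143\ldots$ and $F(1/2)=0.01009\ldots$ Therefore,
\begin{equation}\label{Fbounds}
F(b)\ge0.15\,b^3\ \text{ for }b\le1/3,\qquad F(b)\ge0.01\ \text{ for }1/3\le b\le1/2 .
\end{equation}

\medskip\noindent{\bf Step 3: construction of $U$.} Set $t_*=0$ if $b\le1/3$, and $t_*=1/6$ otherwise. Define
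$$U_0(t)=H(b)-H(\max(t,t_*)),\qquad U_1(t)=\min(1.8\,t,\,U_0(t)).$$
The function $U_0$ is nonincreasing. Since $H(1/3)<0.072$ and $H(1/2)-H(1/6)<0.0916$, we have $U_0(0)\le0.0916$. Thus $U_1$, and any multiple $\vartheta U_1$ with $0<\vartheta\le1$, has all the required properties except perhaps the value of the integral. It is then enough to show that $\int_0^b2q^3U_1\ge\int_0^b\kappa$.

Fubini's theorem gives $\int_0^b2q^3U_0=\int_{t_*}^b(1-q^2)h$. Besides,
$$\int_0^b2q^3(U_0-U_1)\le2\int_0^\infty(U_0(0)-1.8\,t)_+\,dt=\frac{U_0(0)^2}{1.8}.$$
By \eqref{kappabound}, we deduce that
\begin{equation}\label{budget}
\int_0^b2q^3U_1-\int_0^b\kappa\ge F(b)-\int_0^{t_*}(1-q^2)h-\frac{U_0(0)^2}{1.8}.
\end{equation}
If $b\le1/3$, then $U_0(0)=H(b)\le0.95\,b^2(1-0.8\,b)$. Since $b(1-0.8\,b)^2\le5/27$, we get $U_0(0)^2/1.8\le0.1\,b^3$. If $b>1/3$, then $U_0(0)^2/1.8\le0.0047$ and
$$\int_0^{1/6}(1-q^2)h\le\int_0^{1/6}2t\,(1.9\,t-2.41\,t^2)\,dt\le0.005 .$$
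In both cases, \eqref{Fbounds} shows that the right-hand side of \eqref{budget} is positive.

\section{Proof of Proposition~\ref{prop_upper}}\label{app_upper}

Take the complete graph on $n$ vertices with $x_e=1/(n-1)$, and let $M=\binom n2$. Fix an RCRS and $\varepsilon\in(0,1)$, and let $n>2/\varepsilon$. Denote by $\rho_k$ the proportion of free vertices after $k$ arrivals, and set $k_0=\lfloor(1-\varepsilon)M\rfloor$.

Let $\mathcal G_k$ be the event that, for every $D\subset V$, the proportion of the $M-k$ remaining edges that lie inside $D$ is at most $(|D|/n)^2+\varepsilon^2$. The remaining edges form a uniform random subset of size $M-k$. For $k\le k_0$, Hoeffding's inequality for sampling without replacement gives $\P(\mathcal G_k^c)\le2^ne^{-2\varepsilon^5M}$.

The event $\mathcal G_k$ is determined by the first $k$ arrivals. On this event, the next edge is selected with conditional probability at most $\frac b{n-1}(\rho_k+\varepsilon)^2$. When an edge is selected, $Y_k=1/(\rho_k+\varepsilon)$ increases by at most
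$$\frac{2/n}{(\rho_k+\varepsilon)^2\,\big(1-\frac2{n\varepsilon}\big)} .$$
Since $0\le Y_k\le1/\varepsilon$, we get
$$\E[Y_{k+1}-Y_k]\le\frac{b}{M\big(1-\frac2{n\varepsilon}\big)}+\frac{\P(\mathcal G_k^c)}{\varepsilon},$$
and so $\E[Y_{k_0}]\le1+b+o(1)$ as $n\to\infty$. By Jensen's inequality, $\E[\rho_{k_0}]\ge1/(1+b)-\varepsilon-o(1)$. The last $M-k_0$ arrivals decrease $\E[\rho_k]$ by at most $b\varepsilon+o(1)$. If the scheme is $c$-selectable, we thus have
$$cb\le\E[1-\rho_M]\le\frac b{1+b}+(1+b)\varepsilon+o(1).$$
We conclude by letting $n\to\infty$ and then $\varepsilon\to0$.

\end{document}
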